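\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ec}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\iu}{{\rm i}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A direct proof of localization for one-dimensional Anderson-Dirac models}
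\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zalczer's theorem on spectral and dynamical localization for one-dimensional Dirac operators with an Anderson potential whose couplings have an arbitrary bounded, non-trivial law. It rests on Fürstenberg's theorem and on the eigenfunction expansion, and invokes no large deviation theorem, Wegner estimate, Green's function, multiscale analysis or inverse spectral theorem. Double resonances are removed by differentiating a product of two independent functions of the energy. The proof also gives exponential moments of the position and the Hölder regularity of the density of states.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about localization for the random Dirac operators
\[
H_\omega=D_0+V_{per}+V_\omega\quad\text{on }L^2(\R,\C^2),\qquad
D_0=J\frac{\d}{\d x},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
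\]
where $V_{per}$ is periodic and $V_\omega(x)=\sum_{n\in\Z}\lambda_n(\omega)u(x-n)$. The law of the couplings $\lambda_n$ may be singular, for instance Bernoulli. Zalczer~\cite{Z} proved that $H_\omega$ is spectrally localized on the whole line, and dynamically localized away from a discrete set of energies. Our aim is to prove this theorem more simply.

Singular laws were first treated by Carmona, Klein and Martinelli~\cite{CKM} for lattice Schrödinger operators, and by Damanik, Sims and Stolz~\cite{DSS} in the continuum. The proof in~\cite{Z} follows this route. Floquet theory, scattering and the uniqueness theorem of~\cite{CG} give the hypotheses of Fürstenberg's theorem. Hölder continuity of the Lyapunov exponent and a Thouless formula then lead to a Wegner estimate, and the multiscale analysis of~\cite{GK} concludes. See~\cite{BZ} for several coupled lines.

For Schrödinger operators, both halves of this scheme have been shortened. Bucaj et al.~\cite{B2} check Fürstenberg's hypotheses with a commutator and the Borg-Marchenko theorem. On the lattice, multiscale analysis is avoided in~\cite{B1,JZ,GoK,GZ,MS}. The proof closest to ours is that of Macera and Sodin~\cite{MS}. They use a large deviation theorem and a Wegner-type estimate to show that a given energy is rarely resonant for a box. They then observe that the resonant energies form a union of few intervals, and that if two such unions meet, an endpoint of one lies in the other. Iterations of the resolvent identity finally give spectral and dynamical localization. Unlike ours, their argument also gives the sharp rate of decay, which is not part of the theorem considered here.

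We attach to each box a single function $F$ of the energy, with values in $[0,1]$, made of norms of transfer matrices. Three facts make the proof short.
\begin{enumerate}
\item An inequality for $2\times2$ matrices (Lemma~\ref{lem:AB}) shows that $F$ bounds every solution at the centre of the box. Since only norms enter $F$, a negative moment estimate suffices to make $\ec F(E)$ exponentially small. No Wegner-type estimate is needed.
\item The total variation of $F$ is polynomial in the size of the box. For two disjoint boxes, the product rule and independence then make $\ec\max_E F(E)G(E)$ exponentially small. This is a smooth form of the endpoint argument of~\cite{MS}. Inserted once in the eigenfunction expansion, it gives both kinds of localization, without iteration.
\item The same matrix inequality, together with Liouville's theorem, replaces inverse spectral theory.
\end{enumerate}
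Further borrowed ideas are credited where they are used.

Section~\ref{sec:2} states the results. Section~\ref{sec:3} derives the negative moment estimate from Fürstenberg's theorem, and Section~\ref{sec:4} studies the function $F$. Section~\ref{sec:5} recalls the eigenfunction expansion and treats the density of states. Localization is proved in Section~\ref{sec:6}. Appendix~\ref{app:A} contains the argument based on Liouville's theorem.

\section{Model and results}\label{sec:2}

Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. All the scalar potentials below are real, measurable and bounded. The background
\[
V_{per}=v_{per}^{am}\sigma_1+v_{per}^{sc}\sigma_3+v_{per}^{el}I_2
\]
is $1$-periodic. The elementary potential $u$ vanishes outside $[-1/2,1/2]$ and is of one of two types:
\begin{enumerate}
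\item $u=q_{am}\sigma_1+q_{sc}\sigma_3$, and $u$ is not almost everywhere zero;
\item $u=q_{el}I_2$, and the set $\{q_{el}\neq0\}\cap\{(v_{per}^{am})^2+(v_{per}^{sc})^2\neq0\}$ has positive measure.
\end{enumerate}
The $\lambda_n$ are independent and identically distributed real random variables. The support of their law is bounded and contains at least two points. The operator $H_\omega$ is self-adjoint on $H^1(\R,\C^2)$. We write $P_B$ for its spectral projection on $B$, $X$ for the position operator and $\chi_K$ for the indicator function of $K$.

\begin{remark}
These are the hypotheses of~\cite{Z}, where $u\neq0$ is imposed in Section~3.2. Condition (2) is written there with supports, which must be read as the sets where the functions do not vanish. Indeed, let $S\subset[-1/2,1/2]$ be closed, nowhere dense, of positive measure, and contain $\pm1/2$. On $[-1/2,1/2]$, take $V_{per}=\chi_S\sigma_3$ and $q_{el}=\frac{\d}{\d x}\dist(x,S)$. The closed supports overlap in positive measure. Yet $\e^{\varphi J}$, with $\varphi(x)=\int_{-1/2}^x\sum_n\lambda_nq_{el}(t-n)\,\d t$, conjugates $H_\omega$ to the periodic operator $D_0+V_{per}$.
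\end{remark}

We prove the three theorems stated in Section~2 of~\cite{Z}, the second one with an exponential weight.

\begin{theorem}[Exponential localization]\label{thm:spec}
Almost surely, the spectrum of $H_\omega$ is pure point and every eigenfunction decays exponentially at $\pm\infty$.
\end{theorem}

\begin{theorem}[Dynamical localization]\label{thm:dyn}
There is a closed discrete set $M\subset\R$ with the following property. For each compact interval $I\subset\R\setminus M$, there is $a>0$ such that, for all compact $K\subset\R$,
\[
\ec\Big(\sup_{t\in\R}\big\|\e^{a|X|}\e^{-\iu tH_\omega}P_I\chi_K\big\|\Big)<\infty .
\]
In particular, the same holds with $|X|^p$ in place of $\e^{a|X|}$, for every $p>0$.
\end{theorem}

The density of states of a bounded Borel set $B$ is the almost sure limit
\[
\nu(B)=\lim_{L\to\infty}\frac1L\tr\big(\chi_{[-L/2,L/2]}P_B\chi_{[-L/2,L/2]}\big).
\]
Its regularity is a step towards localization in~\cite{Z}. Here it is only a by-product.

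\begin{theorem}\label{thm:dos}
For each compact interval $I\subset\R\setminus M$, there are $\alpha>0$ and $C<\infty$ such that $\nu([E,E'])\leq C(E'-E)^\alpha$ whenever $E<E'$ belong to $I$.
\end{theorem}

In the proofs we translate by $1/2$, so that $\lambda_n$ acts on $[n,n+1]$. This affects none of the statements. We also discard the null event on which some $\lambda_n$ lies outside the support of its law. The positive constants $C$ and $c$ depend only on the model and on the interval $I$.

\section{Positivity of the Lyapunov exponent}\label{sec:3}

\subsection{Transfer matrices}

Write $W=V_{per}+V_\omega=W^{am}\sigma_1+W^{sc}\sigma_3+W^{el}I_2$ and $w=W^{sc}+\iu W^{am}$. Fix $\kappa\geq1$ such that $|W^{el}|+|w|\leq\kappa$ for all values of the couplings in their support.

A \emph{solution} at energy $z\in\C$ is a locally absolutely continuous $\psi=(\psi^\uparrow,\psi^\downarrow)^t$ with $D_0\psi+W\psi=z\psi$, that is, $\psi'=J(W-z)\psi$. The transfer matrix is defined by $\psi(x)=T_z(x,y)\psi(y)$. It is entire in $z$ and real for real $z$. Its determinant is $1$ because $J(W-z)$ is traceless.

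We denote by $|\cdot|$ the Euclidean norm of vectors and the Hilbert-Schmidt norm of $2\times2$ matrices. Note that $|A^{-1}|=|A|$ on $SL_2(\C)$. In the orthonormal coordinates $\psi_\pm=(\psi^\uparrow\pm\iu\psi^\downarrow)/\sqrt2$, the equation reads
\begin{equation}\label{eq:coord}
\psi_+'=\iu(W^{el}-z)\psi_++\iu w\psi_-,\qquad
\psi_-'=-\iu(W^{el}-z)\psi_--\iu\overline w\psi_+ .
\end{equation}
With $\eta=\Im z$, it follows that
\begin{equation}\label{eq:mod}
(|\psi_\pm|^2)'=\pm2\eta|\psi_\pm|^2+2\Re(\iu w\overline{\psi_+}\psi_-).
\end{equation}
Adding these two identities gives $|(|\psi|^2)'|\leq2(\kappa+|\eta|)|\psi|^2$, so that
\begin{equation}\label{eq:gronwall}
|\psi(x)|\leq\e^{(\kappa+|\eta|)|x-y|}|\psi(y)|\qquad\text{for all }x,y\in\R.
\end{equation}

The following inequality will be used twice.

\begin{lemma}\label{lem:AB}
For $A,B\in SL_2(\C)$ and $v\in\C^2$, we have $|AB^{-1}|\,|v|\leq|A|\,|Bv|+|B|\,|Av|$.
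\end{lemma}
\begin{proof}
After scaling $v$ and multiplying $A$ and $B$ on the right by the same element of $SU(2)$, we may assume that $v$ is the first vector of the canonical basis $(e_1,e_2)$. The two rows of $B^{-1}$ have norms $|Be_2|$ and $|Be_1|$. Writing $AB^{-1}=\sum_j(Ae_j)(e_j^tB^{-1})$, we get $|AB^{-1}|\leq|Ae_1||Be_2|+|Ae_2||Be_1|$.
\end{proof}

\subsection{Fürstenberg's group}

We use Fürstenberg's theorem in its classical form. The reduction to sets of one or two lines is~\cite[Proposition~II.4.3]{BL}.

\begin{theorem}[{\cite[Theorems~8.5 and~8.6]{F}, \cite[Chapter~II]{BL}}]\label{thm:F}
Let $A_1,A_2,\dots$ be bounded i.i.d.\ matrices in $SL_2(\R)$, and let $\mathcal G$ be the closed group generated by the support of their law. Suppose that $\mathcal G$ is not compact and preserves no set of one or two lines of $\R^2$. Then there is $\gamma>0$ such that, for each $v\in\R^2\setminus\{0\}$, almost surely $\frac1n\log|A_n\cdots A_1v|\to\gamma$.
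\end{theorem}

Choose two distinct points $\lambda^{(0)},\lambda^{(1)}$ in the support of the couplings. Let $g_j(z)$ be the matrix $T_z(1,0)$ when $\lambda_0=\lambda^{(j)}$. The next proposition, proved in Appendix~\ref{app:A}, is the only place where conditions (1) and (2) are used.

\begin{prop}\label{prop:Delta}
The entire function $\Delta=(\tr g_0)(\tr g_1)\det(g_0g_1-g_1g_0)$ is not identically zero.
\end{prop}

We define $M$ as the set of real zeros of $\Delta$. It is closed and discrete. The following criterion is taken from~\cite{B2}.

\begin{lemma}\label{lem:group}
For $E\in\R\setminus M$, the laws of $T_E(1,0)$ and of its inverse satisfy the hypotheses of Theorem~\ref{thm:F}.
\end{lemma}
\begin{proof}
Both laws give the same group $\mathcal G$, which contains $g_0(E)$ and $g_1(E)$. These two matrices do not commute, whereas compact subgroups of $SL_2(\R)$ are conjugate to groups of rotations. So $\mathcal G$ is not compact. If $\mathcal G$ preserved a set of one or two lines, then $g_0^2$ and $g_1^2$ would share an eigenvector. Since $g_j^2=(\tr g_j)g_j-I_2$ and $\tr g_j\neq0$, so would $g_0$ and $g_1$. Their commutator would annihilate this vector, contradicting $\Delta(E)\neq0$.
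\end{proof}

\subsection{Negative moments}

From now on, $I$ is a compact interval in $\R\setminus M$. The next estimate is classical (see~\cite{CKM} and~\cite[Lemma~5.2]{DSS}). We deduce it directly from Theorem~\ref{thm:F}.

\begin{lemma}\label{lem:neg}
There is $s\in(0,1)$ such that $\ec|T_E(\pm n,0)v|^{-s}\leq C\e^{-cn}$ for all integers $n\geq0$, all $E\in I$ and all unit vectors $v\in\R^2$.
\end{lemma}
\begin{proof}
Fix the sign and set $L_n(E,v)=\log|T_E(\pm n,0)v|$. By~\eqref{eq:gronwall}, $|L_n|\leq\kappa n$. By Theorem~\ref{thm:F} and dominated convergence, $\ec L_n(E,v)\to+\infty$ for each $(E,v)$. Thus the open sets $\{\ec L_k>1\}$, $k\geq1$, cover the compact set of pairs $(E,v)$. Choose $N$, the same for both signs, such that those with $k\leq N$ already cover it, and put $s=1/(2\kappa^2N^2)$. Since $\e^{-t}\leq1-t+t^2$ for $|t|\leq1$, each pair $(E,v)$ has some $k\in\{1,\dots,N\}$ with
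\[
\ec\,\e^{-sL_k(E,v)}\leq1-s+s^2\kappa^2N^2=1-s/2 .
\]
Let $b_n=\sup_{E,v}\ec\,\e^{-sL_n(E,v)}$. Conditioning on the first $k$ cells gives $b_n\leq(1-s/2)\max_{1\leq k\leq N}b_{n-k}$ for $n\geq N$. By induction, $b_n\leq C(1-s/2)^{n/N}$.
\end{proof}

\section{Decay and regularity in the energy}\label{sec:4}

For integers $m$ and $n\geq0$, and for $E\in I$, we set
\begin{equation}\label{eq:F}
F_{m,n}(E)=\min\Big\{1,\frac{|A|+|B|}{|AB^{-1}|}\Big\},\qquad A=T_E(m+n,m),\quad B=T_E(m-n,m).
\end{equation}
This function depends only on the $\lambda_k$ with $m-n\leq k<m+n$. Lemma~\ref{lem:AB}, applied to $v=\psi(m)$, shows that every solution $\psi$ at energy $E$ satisfies
\begin{equation}\label{eq:three}
|\psi(m)|\leq F_{m,n}(E)\max\big\{|\psi(m-n)|,|\psi(m)|,|\psi(m+n)|\big\}.
\end{equation}

\begin{lemma}\label{lem:mean}
For all $E\in I$, we have $\ec F_{m,n}(E)\leq C\e^{-cn}$.
\end{lemma}
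\begin{proof}
One column of $B^{-1}$ has norm at least $|B|/\sqrt2$. Let $v$ be the first such column, normalized. Then $|AB^{-1}|\geq|B||Av|/\sqrt2$, and $v$ is independent of $A$. By Lemma~\ref{lem:neg} and stationarity,
\[
\ec\big(|B|/|AB^{-1}|\big)^s\leq\sqrt2\,\ec|Av|^{-s}\leq C\e^{-cn}.
\]
Since $|AB^{-1}|=|BA^{-1}|$, we may exchange $A$ and $B$. It remains to use $\min\{1,x+y\}\leq x^s+y^s$ for $x,y\geq0$.
\end{proof}

The second property of $F_{m,n}$ is deterministic. It comes from the monotonicity of the Prüfer angle in the energy, which is also central in~\cite{GoK}.

\begin{lemma}\label{lem:var}
The function $F_{m,n}$ is Lipschitz on $I$, with constant at most $C\e^{5\kappa n}$, and
\[
\int_I|F_{m,n}'(E)|\,\d E\leq Cn^2 .
\]
\end{lemma}
\begin{proof}
Consider a real solution $\psi=r(\cos\theta,\sin\theta)^t$ on an interval $[y,y+\ell]$, with $r(y)>0$ and $\theta(y)$ independent of $E$. As $\psi_\pm=r\e^{\pm\iu\theta}/\sqrt2$, equation~\eqref{eq:coord} becomes
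\begin{equation}\label{eq:prufer}
\theta'=W^{el}-E+\Re(w\e^{-2\iu\theta}),\qquad(\log r)'=-\Im(w\e^{-2\iu\theta}).
\end{equation}
Differentiating the first equation in $E$ gives $(r^2\partial_E\theta)'=-r^2$. Hence, for $x\in[y,y+\ell]$,
\[
0\leq-\partial_E\theta(x)=r(x)^{-2}\int_y^xr(t)^2\,\d t\leq\ell\e^{2\kappa\ell}.
\]
So $\theta(x)$ is monotone in $E$. Since $|\theta'+E|\leq\kappa$, its values at the two ends of $I$ differ by at most $(|I|+2\kappa)\ell$. Therefore $\int_I|\partial_E\theta(x)|\,\d E\leq C\ell$. The second equation in~\eqref{eq:prufer} gives
\[
|\partial_E\log r(y+\ell)|\leq2\kappa\int_y^{y+\ell}|\partial_E\theta(x)|\,\d x .
\]
The left-hand side is thus at most $C\ell^2\e^{2\kappa\ell}$, and its integral over $I$ is at most $C\ell^2$.

The modulus of the logarithmic derivative of a sum of positive functions is at most the sum of those of its terms. Considering the two columns, we obtain the same two bounds for $|\partial_E\log|T_E(y+\ell,y)||$. They apply, with $\ell\leq2n$, to $|A|$, to $|B|=|T_E(m,m-n)|$ and to $|AB^{-1}|=|T_E(m+n,m-n)|$. They therefore hold for $|h'|$, where $h=\log(|A|+|B|)-\log|AB^{-1}|$. Finally, $F_{m,n}=\min\{1,\e^h\}$ and $t\mapsto\min\{1,\e^t\}$ is $1$-Lipschitz.
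\end{proof}

\section{Eigenfunction expansion and regularity of the density of states}\label{sec:5}

The Weyl-Titchmarsh-Kodaira expansion is deterministic and holds for every bounded real symmetric potential $W$. Let $\Sph$ be the unit sphere of $\C^2$. For $(E,v)\in\R\times\Sph$, let $\psi_{E,v}(x)=T_E(x,0)v$.

\begin{theorem}[{\cite[Sections~8 and~9]{W}}]\label{thm:exp}
There is a locally finite positive Borel measure $\tau$ on $\R\times\Sph$ such that, for every bounded Borel function $f$ and all compactly supported $\phi_1,\phi_2\in L^2(\R,\C^2)$,
\begin{equation}\label{eq:exp}
\langle\phi_1,f(D_0+W)\phi_2\rangle=\int f(E)\langle\phi_1,\psi_{E,v}\rangle\langle\psi_{E,v},\phi_2\rangle\,\d\tau(E,v).
\end{equation}
\end{theorem}

The theorem is usually written with a $2\times2$ spectral matrix measure. Diagonalizing the density of that measure with respect to its trace gives the form above. We abbreviate $\psi_{E,v}$ to $\psi$ and $\int_{B\times\Sph}$ to $\int_B$. Although $\tau$ depends on $\omega$, all our bounds on it hold for each fixed $\omega$, so its measurability is not needed.

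\begin{lemma}\label{lem:bessel}
For every $x\in\R$, we have $\int_I|\psi(x)|^2\,\d\tau\leq C$.
\end{lemma}
\begin{proof}
Choose $\delta>0$, independent of $x$ and $\omega$, such that $|T_E(t,x)-I_2|\leq1/2$ for $E\in I$ and $x\leq t\leq x+\delta$. Then $|\int_x^{x+\delta}\psi(t)\,\d t|\geq\delta|\psi(x)|/2$ for $E\in I$. Apply~\eqref{eq:exp} with $f=1$ and $\phi_1=\phi_2=\chi_{[x,x+\delta]}e_j$, and sum over $j=1,2$. This gives $\int_\R|\int_x^{x+\delta}\psi(t)\,\d t|^2\,\d\tau=2\delta$, so we can take $C=8/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dos}]
Let $B=[E,E']$ and $\epsilon=E'-E$. By the ergodic theorem, $\nu(B)=\ec\tr(\chi_{[0,1]}P_B\chi_{[0,1]})$. Sum~\eqref{eq:exp} over an orthonormal basis, then use~\eqref{eq:gronwall}, \eqref{eq:three} and Lemma~\ref{lem:bessel}. For every $n\geq0$, we get
\[
\tr(\chi_{[0,1]}P_B\chi_{[0,1]})=\int_B\|\chi_{[0,1]}\psi\|^2\,\d\tau\leq C\int_B|\psi(0)|^2\,\d\tau\leq C\max_BF_{0,n}.
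\]
Lemmas~\ref{lem:mean} and~\ref{lem:var} now give $\nu(B)\leq C(\e^{-cn}+\epsilon\,\e^{5\kappa n})$. Taking $n=\max\{0,\lfloor\log(1/\epsilon)/(c+5\kappa)\rfloor\}$ proves the theorem with $\alpha=c/(c+5\kappa)$.
\end{proof}

\section{Double resonances and localization}\label{sec:6}

\subsection{The estimate on two boxes}

Comparing two disjoint boxes at all energies at once is a familiar step in multiscale analysis~\cite{vDK}, and so is combining it with an eigenfunction expansion~\cite{GK}. Here the comparison takes a few lines. For $m\in\Z$, let $n=\lfloor|m|/2\rfloor$ and
\[
Z_m=\max_{E\in I}F_{0,n}(E)F_{m,n}(E).
\]

\begin{prop}\label{prop:two}
There is $a>0$ such that $Y=\sum_{m\in\Z}\e^{a|m|}Z_m$ has finite expectation.
\end{prop}
\begin{proof}
The functions $F=F_{0,n}$ and $G=F_{m,n}$ depend on disjoint sets of couplings, so they are independent. Fix $E_0\in I$. By the product rule,
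\[
Z_m\leq F(E_0)G(E_0)+\int_I\big(|F'|\,G+F\,|G'|\big)\,\d E ,
\]
where a derivative is set to $0$ wherever it does not exist. By independence and Lemmas~\ref{lem:mean} and~\ref{lem:var},
\[
\ec Z_m\leq\ec F(E_0)+\int_I\big(\ec|F'|\;\ec G+\ec F\;\ec|G'|\big)\,\d E\leq C(1+n^2)\e^{-cn}.
\]
We can thus take $a=c/4$.
\end{proof}

\subsection{Proof of localization}

Multiply the inequalities~\eqref{eq:three} at $0$ and at $m$. Every solution $\psi$ with energy in $I$ satisfies
\begin{equation}\label{eq:six}
|\psi(0)||\psi(m)|\leq Z_m\max_{x\in\{0,\,\pm n,\,m,\,m\pm n\}}|\psi(x)|^2 .
\end{equation}
The solutions in~\eqref{eq:exp} have $|\psi(0)|=1$. Bounding the maximum by a sum of six terms and using Lemma~\ref{lem:bessel}, we get $\int_I|\psi(m)|\,\d\tau\leq CZ_m$. By~\eqref{eq:gronwall}, $\|\e^{a|X|}\psi\|\leq C\sum_m\e^{a|m|}|\psi(m)|$. Hence
\begin{equation}\label{eq:main}
\int_I\|\e^{a|X|}\psi\|\,\d\tau\leq CY,\qquad\ec Y<\infty .
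\end{equation}
Both localization theorems follow.

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
By~\eqref{eq:gronwall}, $\|\chi_K\psi_{E,v}\|$ is bounded by a deterministic constant $C_K$. For compactly supported $\phi_1,\phi_2$, we deduce from~\eqref{eq:exp} and~\eqref{eq:main} that
\[
|\langle\e^{a|X|}\phi_1,\e^{-\iu tH_\omega}P_I\chi_K\phi_2\rangle|
\leq\|\phi_1\|\|\phi_2\|\int_I\|\e^{a|X|}\psi\|\,\|\chi_K\psi\|\,\d\tau
\leq CC_KY\|\phi_1\|\|\phi_2\| .
\]
So $\|\e^{a|X|}\e^{-\iu tH_\omega}P_I\chi_K\|\leq CC_KY$ for all $t$, and $Y$ is integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Write $\R\setminus M$ as a countable union of compact intervals. Almost surely, $Y<\infty$ for each of them. Let $I$ be one of these intervals.

By~\eqref{eq:main}, for $\tau$-almost every $(E,v)\in I\times\Sph$, the solution $\psi_{E,v}$ is in $L^2$. By the equation it is then in $H^1$, so $E$ is an eigenvalue. Let $B$ be the set $I$ with the countably many eigenvalues removed. Then $\tau(B\times\Sph)=0$, and $P_B=0$ by~\eqref{eq:exp}. As $M$ is countable, all spectral measures of $H_\omega$ are carried by a countable set. The spectrum is therefore pure point.

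Let $\phi$ be any eigenfunction with eigenvalue in $I$. It is bounded, since it belongs to $H^1$, and $\phi(0)\neq0$. By~\eqref{eq:six},
\[
|\phi(m)|\leq Y\e^{-a|m|}\|\phi\|_\infty^2/|\phi(0)|\qquad(m\in\Z),
\]
and~\eqref{eq:gronwall} extends this decay to all real points.

Finally, almost surely no point of $M$ is an eigenvalue. Indeed, for fixed $E$, the numbers $\ec\tr(\chi_{[m,m+1]}P_{\{E\}}\chi_{[m,m+1]})$ do not depend on $m\in\Z$, and their sum is $\ec\dim\ker(H_\omega-E)\leq2$. So they all vanish, and $P_{\{E\}}=0$ almost surely.
\end{proof}

\appendix
\section{Non-commutation of the transfer matrices}\label{app:A}

We prove Proposition~\ref{prop:Delta}. Step~1 below comes from~\cite{B2}. Step~2 adapts the idea of Bennewitz's proof of the Borg-Marchenko theorem~\cite{Ben}, with Lemmas~\ref{lem:AB} and~\ref{lem:decay} in place of asymptotics of Weyl solutions.

For $j=0,1$ and $x\in[0,1]$, let $W_j=V_{per}+\lambda^{(j)}u$ and let $T_j(x,z)$ be the corresponding transfer matrix from $0$ to $x$. Thus $g_j(z)=T_j(1,z)$. For $v\in\C^2$, put $Q(v)=|v_-|^2-|v_+|^2$.

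\begin{lemma}\label{lem:decay}
Let $\eta=\Im z>0$ and $g_j(z)v=\rho v$ with $|v|=1$. Then $|\rho|\neq1$, and $|\rho|<1$ if and only if $Q(v)>0$. In that case,
\[
|T_j(x,z)v|\leq\sqrt2\,\e^{(\kappa-\eta)x}\qquad(0\leq x\leq1).
\]
\end{lemma}
\begin{proof}
Let $\psi(x)=T_j(x,z)v$. By~\eqref{eq:mod}, $Q(\psi)'=-2\eta|\psi|^2<0$. So $(1-|\rho|^2)Q(v)>0$, which proves the first two claims. If $Q(v)>0$, then $Q(\psi(x))\geq Q(\psi(1))=|\rho|^2Q(v)>0$, that is, $|\psi_+|<|\psi_-|$ on $[0,1]$. Now~\eqref{eq:mod} gives $(|\psi_-|^2)'\leq2(\kappa-\eta)|\psi_-|^2$, and $|\psi|^2\leq2|\psi_-|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Delta}]
By the lemma, for $\eta>0$ the eigenvalues of $g_j(z)$ are $\rho$ and $1/\rho$, with $|\rho|<1$ and $|\rho|\leq\sqrt2\,\e^{\kappa-\eta}$. Hence $\tr g_j$ is not constant. Moreover, using complex conjugation for $\eta<0$, it takes values in $[-2,2]$ only at real points. It remains to rule out that $\det(g_0g_1-g_1g_0)$ vanishes identically. Suppose that it does.

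\emph{Step 1: $g_0$ and $g_1$ commute.} By Picard's theorem, $\tr g_0$ takes a value in $(-2,2)$. It does so at a real point, hence on a real interval. There, $g_0(E)$ is conjugate by a real matrix to $(\cos t)I_2+(\sin t)J$ with $\sin t\neq0$. For any real matrix $g$, the matrix $Jg-gJ$ is real, symmetric and traceless, so it vanishes as soon as its determinant does. Thus $g_0g_1=g_1g_0$ on that interval, and on $\C$ by analyticity.

\emph{Step 2: $R(x,z)=T_1(x,z)T_0(x,z)^{-1}$ does not depend on $z$.} Let $\eta=\Im z>0$ and let $v$ be a unit eigenvector of $g_0(z)$ with $|\rho|<1$. Then $Q(v)>0$. Since $\rho$ is simple and the matrices commute, $v$ is also an eigenvector of $g_1(z)$. So the bound of Lemma~\ref{lem:decay} holds for both $j=0$ and $j=1$. By Lemma~\ref{lem:AB} and~\eqref{eq:gronwall},
\[
|R(x,z)|\leq2\cdot\sqrt2\,\e^{(\kappa+\eta)x}\cdot\sqrt2\,\e^{(\kappa-\eta)x}\leq4\e^{2\kappa}.
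\]
By conjugation and continuity, this holds for all $z\in\C$. By Liouville's theorem, $R(x,z)=R(x)$.

\emph{Step 3: the contradiction.} For each $z$, we have $R'=J(W_1-z)R-RJ(W_0-z)$ almost everywhere. Comparing $z=0$ and $z=1$ shows that $R$ commutes with $J$. Being real, Lipschitz and of determinant $1$, it is a rotation $R=\e^{\varphi J}$, with $\varphi$ Lipschitz and $\varphi(0)=0$. The equation for $R$ becomes $W_1=\varphi'I_2+RW_0R^{-1}$. Since $J$ anticommutes with $\sigma_1$ and $\sigma_3$, and $J\sigma_3=\sigma_1$, $J\sigma_1=-\sigma_3$, this means that almost everywhere on $[0,1]$
\[
W_1^{el}-W_0^{el}=\varphi',\qquad w_1=\e^{2\iu\varphi}w_0 ,
\]
where $w_j=W_j^{sc}+\iu W_j^{am}$.

In case (1), $\varphi'=0$. So $\varphi=0$ and $W_1=W_0$, which contradicts $u\neq0$.

In case (2), $w_1=w_0=v_{per}^{sc}+\iu v_{per}^{am}$, so $\varphi\in\pi\Z$ almost everywhere on $\{w_0\neq0\}$. The derivative of a Lipschitz function vanishes almost everywhere on each of its level sets. Hence $(\lambda^{(1)}-\lambda^{(0)})q_{el}=\varphi'=0$ almost everywhere on $\{w_0\neq0\}$, which contradicts (2).
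\end{proof}

\end{document}
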